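\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Entropy collapsed by global shadowing on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C^\infty$ surface diffeomorphism $g$ that is isotopic to a pseudo-Anosov map $f$, and has the same entropy, factors onto $f$ by Handel's global shadowing map $\pi$. Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures conjectured that $\pi$ collapses positive entropy only over periodic orbits. We prove this both for invariant measures and for individual fibers. Every ergodic measure of $g$ either keeps its entropy under $\pi$ or is sent to a periodic orbit. A fiber has zero entropy unless it lies over the stable leaf of a periodic point, and only finitely many periodic orbits collapse more than a given positive amount. It follows that $\pi$ is a.e.\ one-to-one over every ergodic measure of positive entropy. The statement about measures holds for every invertible factor, with connected fibers, of a $C^{1+\alpha}$ surface diffeomorphism.
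\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $S$ be a closed connected surface. A homeomorphism $f:S\to S$ is {\bf pseudo-Anosov} if it preserves a transverse pair of singular measured foliations, stretching the leaves of one by a factor $\lambda>1$ and shrinking those of the other by the same factor (\cite{FLP}). Hyperbolic automorphisms of $\T^2$ are included. The topological entropy of $f$ is $\log\lambda$, and this is the least entropy in the isotopy class of $f$.

Suppose that $g$ is a homeomorphism isotopic to $f$, and let $\tilde f,\tilde g$ be lifts to the universal cover that are joined by a lift of the isotopy. The $f$-orbit of $y$ {\bf globally shadows} the $g$-orbit of $x$ if, for some lifts $\tilde x,\tilde y$,
$$\sup_{n\in\Z}d(\tilde g^n(\tilde x),\tilde f^n(\tilde y))<\infty.$$
If $\htop(g)=\htop(f)$, then each $x$ is shadowed by exactly one $y=\pi(x)$, and $\pi:S\to S$ is a continuous surjection with $\pi\circ g=f\circ\pi$. This is due to Handel (\cite{H1}, \cite{H2}). On the torus it is due to Franks (\cite{Fr}) and needs no hypothesis on entropy. The sets $\pi^{-1}(y)$ are the {\bf fibers} of $\pi$, and a map is called {\bf monotone} if its fibers are connected. Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures (\cite[Theorems A and B]{C1}) proved that, if $g$ is a $C^\infty$ diffeomorphism with $\htop(g)=\htop(f)$, then every fiber is a nested intersection of closed disks. They also proved that the measure of maximal entropy of $f$ has a unique invariant lift, on which $\pi$ is an isomorphism.

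The dynamics forgotten by $\pi$ can be measured in two ways. The {\bf collapsed entropy} of a $g$-invariant Borel probability measure $\mu$ is
$$\Delta(\mu):=h_\mu(g)-h_{\pi_*\mu}(f)\ge0.$$
The {\bf fiber entropy} at a point $y$ is Bowen's entropy of the compact set $\pi^{-1}(y)$:
$$h(y):=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log s(n,\delta,\pi^{-1}(y)).$$
Here $s(n,\delta,K)$ is the largest cardinality of an {\bf $(n,\delta)$-separated} subset of $K$, that is, a subset any two points of which are more than $\delta$ apart after some number $j\in\{0,\ldots,n-1\}$ of iterations of $g$. For a periodic orbit $O$ of $f$ we write $h(O):=\htop(g|_{\pi^{-1}(O)})$.

These quantities need not vanish, since a horseshoe can be hidden in the fiber over a fixed point (Example \ref{DA}). It is conjectured in \cite[Section 1.3]{C1} that periodic orbits are the only place where this can happen. In terms of measures the conjecture reads as follows.

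\begin{conjecture}[\cite{C1}]\label{conj}
Let $g$ be a $C^\infty$ diffeomorphism isotopic to a pseudo-Anosov map $f$, with $\htop(g)=\htop(f)$. If $\mu$ is ergodic and $\Delta(\mu)>0$, then $\pi_*\mu$ is carried by a periodic orbit.
\end{conjecture}

We need less than is assumed there. Except where a general factor is specified, our standing hypotheses are:
\begin{itemize}
\item $g$ is a $C^{1+\alpha}$ diffeomorphism of $S$, for some $\alpha>0$;
\item $f$ is a pseudo-Anosov homeomorphism of $S$; and
\item $\pi:S\to S$ is a continuous monotone surjection with $\pi\circ g=f\circ\pi$.
\end{itemize}
By \cite[Theorem A]{C1}, they hold in the situation of Conjecture \ref{conj}. Nothing else from \cite{C1} enters the proofs.

We first prove the conjecture. The reason it holds is that a nondegenerate continuum through a typical point of a hyperbolic measure has to cut across a positive measure set of stable manifolds, or of unstable manifolds. If $\pi$ sends the continuum to a point, then the image of that set shrinks under iteration, and this forces $\pi_*\mu$ to have an atom.

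We then pass from almost every fiber to every fiber. The difficulty is that a non-periodic orbit of $f$ may spend most of its time near a periodic orbit that hides a horseshoe, so that its fiber could conceivably borrow entropy from the horseshoe. We rule this out by enclosing the hidden dynamics in open sets that $\pi$ maps into the local leaves of the periodic point.

\section{Main results}\label{results}

All measures are Borel probability measures. If $\mu$ is $g$-invariant and $O$ is a periodic orbit of $f$ with $\mu(\pi^{-1}(O))>0$, let $\mu_O$ be the normalized restriction of $\mu$ to $\pi^{-1}(O)$.

\begin{theorem}\label{formula}
For every $g$-invariant measure $\mu$,
$$h_\mu(g)=h_{\pi_*\mu}(f)+\sum_O\mu(\pi^{-1}(O))\,h_{\mu_O}(g),$$
the sum being over the periodic orbits $O$ of $f$ with $\mu(\pi^{-1}(O))>0$. In particular, Conjecture \ref{conj} is true.
\end{theorem}

\begin{corollary}\label{lift}
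Let $\nu$ be an ergodic measure of $f$ with positive entropy. Then $\pi^{-1}(y)$ is a single point for $\nu$-a.e.\ $y$. Thus $\nu$ has exactly one lift $\mu$, and $\pi$ is an isomorphism from $(g,\mu)$ to $(f,\nu)$.
\end{corollary}

Both come from a statement about arbitrary factors. Call an ergodic measure of a surface diffeomorphism {\bf hyperbolic} if it has one positive and one negative Lyapunov exponent. By Ruelle's inequality (\cite{Ru}), applied to $g$ and $g^{-1}$, ergodic measures of positive entropy are hyperbolic.

\begin{theorem}\label{general}
Let $g$ be a $C^{1+\alpha}$ diffeomorphism of $S$, let $\phi$ be a homeomorphism of a compact metric space $Y$, and let $q:S\to Y$ be continuous with $q\circ g=\phi\circ q$. Suppose that $\mu$ is an ergodic hyperbolic measure of $g$ and that $q_*\mu$ is not carried by a periodic orbit. Then, for $\mu$-a.e.\ $x$, the connected component of $x$ in $q^{-1}(q(x))$ is $\{x\}$.
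\end{theorem}

Theorems \ref{formula} and \ref{general} and Corollary \ref{lift} are proved in Section \ref{continua}. The next result has no exceptional null set.

\begin{theorem}\label{pointwise}
If $h(y)>0$, then the forward orbit of $y$ converges to a periodic orbit $O$ of $f$, and $h(y)\le h(O)$.
\end{theorem}

For $\delta>0$, let $h^*(g,\delta)$ be the supremum over $x\in S$ of the Bowen entropy of the set $\{z:d(g^n(z),g^n(x))\le\delta\text{ for all }n\ge0\}$. The {\bf tail entropy} of $g$ is $h^*(g):=\lim_{\delta\to0}h^*(g,\delta)$. It is zero when $g$ is $C^\infty$ (\cite{Bu}).

\begin{theorem}\label{finite}
If $c>h^*(g)$, then $h(O)\ge c$ for only finitely many periodic orbits $O$ of $f$. In particular, when $g$ is $C^\infty$ this holds for every $c>0$.
\end{theorem}

\begin{corollary}\label{transitive}
If $g$ has a dense forward orbit, then $\pi$ preserves the entropy of every invariant measure and every fiber has zero entropy.
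\end{corollary}

The proofs of these three statements are in Section \ref{single}.

\begin{remark}
The uniqueness and isomorphism assertions of Corollary \ref{lift} were known for the measure of maximal entropy (\cite[Theorem B]{C1}). For the image of an invariant area, isomorphism is obtained in \cite{C1} under the additional assumption that $\pi$ preserves its entropy. For monotone $\pi$, Corollary \ref{lift} makes that assumption unnecessary.
\end{remark}

\begin{example}\label{DA}
Let $A$ be a hyperbolic automorphism of $\T^2$ with $\lambda>2$. The derived-from-Anosov construction (\cite{Sm}) gives a $C^\infty$ diffeomorphism isotopic to $A$ whose non-wandering set consists of a sink and a repeller of entropy $\log\lambda$. Change it inside an attracting disk $D$ about the sink so that the non-wandering set in $D$ becomes a sink together with Smale's horseshoe. The resulting $g$ has entropy $\max\{\log\lambda,\log2\}=\log\lambda$. Some lift of $g$ maps a lift of $D$ into itself, so the whole horseshoe is globally shadowed by one fixed point of $A$. Its measure of maximal entropy $m$ has $\Delta(m)=\log2$. Hence the sum in Theorem \ref{formula} cannot be omitted.
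\end{example}

\begin{example}
With $g$, $A$ and $m$ as above, $g\times A$ has the same entropy as $A\times A$ and factors onto it by $\pi\times\mathrm{id}$. The product of $m$ with Haar measure loses entropy $\log2$, and its image has no atoms. So the analogue of Conjecture \ref{conj} on $\T^4$ is false.
\end{example}

\section{Pesin boxes}\label{boxes}

In this section $\mu$ is an ergodic hyperbolic measure of the $C^{1+\alpha}$ diffeomorphism $g$. We use Pesin's stable manifold theorem in the following form (\cite{Pe}, \cite{BP}). For $\mu$-a.e.\ $x$ the set
$$W^s(x):=\Big\{z:\limsup_{n\to\infty}\frac1n\log d(g^n(z),g^n(x))<0\Big\}$$
is an injectively immersed $C^1$ line, and so is the set $W^u(x)$ defined using $g^{-1}$. There are countably many compact sets $\Lambda$, whose union has full measure, each with the following property. For $x\in\Lambda$ there are open intervals $V^s(x)$ of $W^s(x)$ and $V^u(x)$ of $W^u(x)$ that cross transversally at $x$ and vary continuously with $x\in\Lambda$ in the $C^1$ topology. Moreover, there are $C>0$ and $\theta\in(0,1)$, depending only on $\Lambda$, such that
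$$d(g^n(z),g^n(x))\le C\theta^nd(z,x)\qquad(z\in V^s(x),\ n\ge0),$$
and likewise for $g^{-1}$ on $V^u(x)$.

By a {\bf box of size $\kappa$} we mean a square $Q\subset S$, identified with $[-1,1]^2$ by a smooth chart, together with a compact set $P\subset Q$, called the {\bf base}, and arcs $\gamma^s(x),\gamma^u(x)$ through each $x\in P$, such that:
\begin{enumerate}
\item[(B1)] $\gamma^s(x)=\{(s_x(t),t):|t|\le1\}$ and $\gamma^u(x)=\{(t,u_x(t)):|t|\le1\}$, where $s_x,u_x:[-1,1]\to(-1,1)$ are $\frac12$-Lipschitz and depend continuously on $x$ in the uniform norm;
\item[(B2)] any two of the arcs $\gamma^s(x)$ are equal or disjoint, and so are any two of the arcs $\gamma^u(x)$;
\item[(B3)] for some $\theta\in(0,1)$, all $x\in P$ and all $n\ge0$,
$$\diam g^n(\gamma^s(x))\le\kappa\theta^n\quad\text{and}\quad\diam g^{-n}(\gamma^u(x))\le\kappa\theta^n.$$
\end{enumerate}
Replacing the base by a compact subset gives another box.

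\begin{lemma}\label{cover}
For every $\kappa>0$ there are countably many boxes of size $\kappa$ whose bases cover a set of full $\mu$-measure.
\end{lemma}

\begin{proof}
Fix $\Lambda$ as above and $x_0\in\Lambda$. Take a chart centered at $x_0$ whose horizontal and vertical axes are tangent to $V^u(x_0)$ and $V^s(x_0)$. Rescale it so that $2C\diam Q\le\kappa$ and so that subarcs of these two curves through $x_0$ cross $Q$ as graphs of slope less than $\frac14$. By $C^1$ continuity, for all $x$ in a compact neighborhood $P$ of $x_0$ in $\Lambda$, subarcs of $V^s(x)$ and $V^u(x)$ through $x$ satisfy (B1). They satisfy (B3) by the choice of $Q$.

If $\gamma^s(x)$ meets $\gamma^s(x')$, then both are compact intervals of one immersed line. An endpoint of one cannot be an interior point of the other, because endpoints lie on $\partial Q$ and interior points do not. Nor can they share only an endpoint, because the line crosses $\partial Q$ transversally there. So they are equal. The same applies to the arcs $\gamma^u$, which gives (B2). Finitely many such sets $P$ cover $\Lambda$.
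\end{proof}

The following observation will be used both upstairs and downstairs.

\begin{lemma}\label{atom}
Let $\nu$ be an ergodic measure of a homeomorphism of a compact metric space. Suppose that there are Borel sets $B_n$ with $\diam B_n\to0$ and $\inf_n\nu(B_n)>0$. Then $\nu$ is carried by a periodic orbit.
\end{lemma}

\begin{proof}
A subsequence of the $B_n$ converges to a point. Every neighborhood of that point has measure at least $\inf_n\nu(B_n)$, so the point is an atom. By invariance its orbit is finite, and by ergodicity the orbit has full measure.
\end{proof}

Given a box, put $a(x):=s_x(0)$ and $b(x):=u_x(0)$ for $x\in P$. By (B2), $a(x)=a(x')$ if and only if $s_x=s_{x'}$, and $a(x)<a(x')$ if and only if $s_x<s_{x'}$ on all of $[-1,1]$. The same is true of $b$ and $u_x$. We will say that $x\in P$ is {\bf surrounded} if, for every $r>0$ and both choices of sign, the sets
$$\{x'\in P:0<\pm(a(x')-a(x))<r\},$$
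$$\{x'\in P:0<\pm(b(x')-b(x))<r\}$$
have positive $\mu$-measure. A {\bf rectangle about $x$} is a set
$$R=\{(v,w)\in Q:s_{x_1}(w)\le v\le s_{x_2}(w),\ u_{x_3}(v)\le w\le u_{x_4}(v)\},$$
where $x_1,\ldots,x_4\in P$ satisfy $a(x_1)<a(x)<a(x_2)$ and $b(x_3)<b(x)<b(x_4)$. Such a set is contained in $(-1,1)^2$, and its interior includes every point at which the four inequalities are strict. It is therefore a compact neighborhood of $x$ in $S$, and its boundary in $S$ satisfies
\begin{equation}\label{boundary}
\partial R\subset\gamma^s(x_1)\cup\gamma^s(x_2)\cup\gamma^u(x_3)\cup\gamma^u(x_4).
\end{equation}

\begin{lemma}\label{surrounded}
Suppose that $\mu$ is not carried by a periodic orbit. Then in any box $\mu$-a.e.\ point of the base is surrounded, and there are rectangles of arbitrarily small diameter about each surrounded point.
\end{lemma}

\begin{proof}
By (B3), invariance of $\mu$ and Lemma \ref{atom}, each arc $\gamma^s(x)$ has measure zero. So the image of $\mu|_P$ under $a$ is a finite measure on $\R$ without atoms. If it vanishes on $(t,t+r)$ or on $(t-r,t)$ for some $r>0$, then either $t$ is outside its support or $t$ is one of the countably many endpoints of intervals complementary to the support. Such $t$ form a null set. The same argument applies to $b$, and the first assertion follows.

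If $x$ is surrounded, choose rectangles $R_k$ about $x$ whose defining points satisfy $a(x_1^k),a(x_2^k)\to a(x)$ and $b(x_3^k),b(x_4^k)\to b(x)$. Any accumulation point $x'\in P$ of $(x_1^k)$ or $(x_2^k)$ has $a(x')=a(x)$, and hence $s_{x'}=s_x$. Thus $s_{x_1^k}$ and $s_{x_2^k}$ converge uniformly to $s_x$. Likewise $u_{x_3^k}$ and $u_{x_4^k}$ converge uniformly to $u_x$. Every accumulation point of a sequence $z_k\in R_k$ therefore lies in $\gamma^s(x)\cap\gamma^u(x)$, which equals $\{x\}$ by the Lipschitz bound in (B1). So $\diam R_k\to0$.
\end{proof}

\section{Continua in the fibers of a factor map}\label{continua}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\nu:=q_*\mu$, an ergodic measure of $\phi$. Since $\nu$ is not carried by a periodic orbit, neither is $\mu$. By Lemmas \ref{cover} and \ref{surrounded}, it is enough to consider a surrounded point $x$ in the base $P$ of some box. Suppose that the component $F$ of $x$ in $q^{-1}(q(x))$ is not $\{x\}$.

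Choose a rectangle $R$ about $x$ that is too small to contain $F$. By the boundary bumping theorem (\cite[Chapter V]{Na}), the component $F_0$ of $x$ in $F\cap R$ meets $\partial R$. It therefore meets one of the four arcs in \eqref{boundary}.

Suppose that $F_0$ meets $\gamma^s(x_2)$, and let
$$B:=\{x'\in P:a(x)<a(x')<a(x_2)\}.$$
Then $\mu(B)>0$, because $x$ is surrounded. For $x'\in B$ the continuous function $(v,w)\mapsto v-s_{x'}(w)$ on $Q$ is negative at $x$ and positive on $\gamma^s(x_2)$. It must vanish somewhere on the connected set $F_0$, so there is a point $z\in F_0\cap\gamma^s(x')$. For every $n\ge0$,
$$q(g^n(z))=\phi^n(q(x))\quad\text{and}\quad d(g^n(z),g^n(x'))\le\kappa\theta^n.$$
As $q$ is uniformly continuous, there are numbers $\rho_n\to0$, independent of $x'\in B$, such that $q(g^n(x'))$ lies in the closed ball $B_n$ of radius $\rho_n$ about $\phi^n(q(x))$. Consequently
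$$\nu(B_n)=\mu(q^{-1}(B_n))\ge\mu(g^n(B))=\mu(B)>0$$
for all $n$. By Lemma \ref{atom}, $\nu$ is carried by a periodic orbit, contrary to hypothesis.

The case of $\gamma^s(x_1)$ is symmetric. If $F_0$ meets $\gamma^u(x_3)$ or $\gamma^u(x_4)$, the same argument applies with $b$, $g^{-1}$ and $\phi^{-1}$ in place of $a$, $g$ and $\phi$.
\end{proof}

Let $Z\subset S$ be the set of $y$ for which $\pi^{-1}(y)$ is a single point. It is $f$-invariant, and it is a $G_\delta$ set because $y\mapsto\diam\pi^{-1}(y)$ is upper semicontinuous. Since $\pi$ is a closed map, it restricts to a homeomorphism from $\pi^{-1}(Z)$ onto $Z$.

\begin{proposition}\label{ergodic}
Let $m$ be an ergodic measure of $g$ such that $\pi_*m$ is not carried by a periodic orbit. Then $\Delta(m)=0$. If in addition $h_m(g)>0$, then $\pi_*m(Z)=1$.
\end{proposition}

\begin{proof}
If $h_m(g)=0$ there is nothing to prove. Otherwise $m$ is hyperbolic. Since the fibers of $\pi$ are connected, Theorem \ref{general} gives $m(\pi^{-1}(Z))=1$. So $\pi$ is an isomorphism from $(g,m)$ to $(f,\pi_*m)$, and the two entropies agree.
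\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\mu=\int m\,d\tau(m)$ be the ergodic decomposition of $\mu$. The measures $\pi_*m$ are ergodic, so $\pi_*\mu=\int\pi_*m\,d\tau(m)$ is the ergodic decomposition of $\pi_*\mu$. All entropies are finite, and entropy integrates over ergodic decompositions (\cite[Theorem 8.4]{Wa}). Thus
$$\Delta(\mu)=\int\Delta(m)\,d\tau(m).$$
By Proposition \ref{ergodic}, the integrand vanishes unless $m$ is carried by $\pi^{-1}(O)$ for one of the countably many periodic orbits $O$ of $f$. For such $m$ we have $\Delta(m)=h_m(g)$. The components carried by $\pi^{-1}(O)$ have total weight $\mu(\pi^{-1}(O))$ and, when this is positive, they make up the ergodic decomposition of $\mu_O$. Their contribution is therefore $\mu(\pi^{-1}(O))\,h_{\mu_O}(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lift}]
Since $\pi$ is a continuous surjection, $\nu$ has a $g$-invariant lift, and almost every ergodic component $m$ of that lift again projects to $\nu$. We have $h_m(g)\ge h_\nu(f)>0$, and $\nu$ is not carried by a periodic orbit. So $\nu(Z)=1$ by Proposition \ref{ergodic}. Every lift of $\nu$ is then carried by $\pi^{-1}(Z)$, on which $\pi$ is a homeomorphism onto $Z$.
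\end{proof}

\section{Fibers over periodic orbits}\label{periodic}

Let $p$ be a periodic point of $f$. By a {\bf star} at $p$ we mean a set $T_p=T_p^s\cup T_p^u$, where $T_p^s$ is a union of compact initial segments of all the stable half-leaves issuing from $p$, $T_p^u$ is a union of compact initial segments of all the unstable ones, and the segments are so short that they meet only at $p$. Fix one star at each periodic point. We need three standard properties.
\begin{enumerate}
\item[(S1)] $S\setminus T_p$ is connected and dense in $S$.
\item[(S2)] $\diam f^n(T_p^s)\to0$ and $\diam f^{-n}(T_p^u)\to0$ as $n\to\infty$.
\item[(S3)] There is $\epsilon>0$ such that $y\in T_p^s$ whenever $d(f^n(y),f^n(p))\le\epsilon$ for all $n\ge0$, and $y\in T_p^u$ whenever this holds for all $n\le0$.
\end{enumerate}
The first holds because $T_p$ is a finite tree. The other two follow from the local model of a pseudo-Anosov map at a periodic point, singular or not (\cite{FLP}).

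\begin{lemma}\label{visits}
If $f^n(y)\in T_p$ for infinitely many $n\ge0$, then the forward orbit of $y$ converges to the orbit $O$ of $p$.
\end{lemma}

\begin{proof}
If some $f^n(y)$ lies in $T_p^s$, this follows from (S2). Otherwise $y\in f^{-n}(T_p^u)$ for infinitely many $n$. Each of these sets meets $O$ and their diameters tend to zero, so $y\in O$.
\end{proof}

Define the open set
$$U_p:=\inte\pi^{-1}(T_p).$$
It may be empty. The point of the next proposition is that collapsed entropy is always detected by one of these open sets, and hence by all nearby measures.

\begin{proposition}\label{trap}
If $\mu$ is a $g$-invariant measure with $\Delta(\mu)>0$, then $\mu(U_p)>0$ for some periodic point $p$ of $f$.
\end{proposition}

\begin{proof}
By Theorem \ref{formula} there is a periodic orbit $O$ such that the ergodic components of $\mu$ that are carried by $\pi^{-1}(O)$ and have positive entropy have positive total weight. Fix $p\in O$. It suffices to show that $m(U_p)>0$ for each such component $m$. Note that $m$ is hyperbolic, is not carried by a periodic orbit of $g$, and gives positive measure to $\pi^{-1}(p)$.

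Let $\epsilon$ be as in (S3), and choose $\kappa>0$ so that $\pi$ takes sets of diameter at most $\kappa$ to sets of diameter at most $\epsilon$. Lemma \ref{cover}, applied to $m$, gives a box of size $\kappa$ whose base meets $\pi^{-1}(p)$ in a set of positive measure. Replace the base by this intersection and call it $P$. For $x\in P$, $z\in\gamma^s(x)$ and $n\ge0$, (B3) gives
$$d(f^n(\pi(z)),f^n(p))=d(\pi(g^n(z)),\pi(g^n(x)))\le\epsilon.$$
Hence $\pi(\gamma^s(x))\subset T_p^s$. In the same way $\pi(\gamma^u(x))\subset T_p^u$.

By Lemma \ref{surrounded} there is a surrounded point $x\in P$ that lies in the support of $m$, and there is a rectangle $R$ about $x$ so small that $\pi(R)\ne S$. By \eqref{boundary}, $\pi(\partial R)\subset T_p$.

Under a monotone continuous surjection of compact metric spaces, preimages of connected sets are connected. So $G:=\pi^{-1}(S\setminus T_p)$ is connected, by (S1). It misses $\partial R$, and is therefore either contained in $R$ or disjoint from $R$. In the first case the compact set $\pi(R)$ would contain the dense set $S\setminus T_p$, contrary to the choice of $R$. Thus $\pi(R)\subset T_p$, and $U_p$ is a neighborhood of $x$. Since $x$ is in the support of $m$, $m(U_p)>0$.
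\end{proof}

\section{The entropy of a single fiber}\label{single}

The next lemma turns separated sets inside fibers into collapsed entropy. It is Misiurewicz's argument for the variational principle (\cite{Mi}), in the relative form that goes back to Ledrappier and Walters (\cite{LW}). We give the proof because we need to keep track of the limit measure while the fiber varies.

\begin{lemma}\label{empirical}
Let $\delta,\beta>0$ and $n_k\to\infty$. For each $k$, let $E_k$ be an $(n_k,\delta)$-separated subset of a single fiber of $\pi$, with $\# E_k\ge e^{\beta n_k}$. Let $\sigma_k$ be the uniform measure on $E_k$, and put
$$\mu_k:=\frac1{n_k}\sum_{j=0}^{n_k-1}g^j_*\sigma_k.$$
Then every weak$^*$ accumulation point $\mu$ of $(\mu_k)$ is $g$-invariant and has $\Delta(\mu)\ge\beta$.
\end{lemma}

\begin{proof}
We may assume that $\mu_k\to\mu$. Invariance follows from $n_k\to\infty$. Put $\nu:=\pi_*\mu$. Choose a finite Borel partition $\xi$ of $S$ into sets of diameter less than $\delta$ with $\mu$-null boundaries. Let $\eta$ be any finite Borel partition of $S$ with $\nu$-null boundaries, and let $\zeta:=\pi^{-1}(\eta)$. The atoms of $\zeta$ have $\mu$-null boundaries. Write $\xi^l:=\bigvee_{j=0}^{l-1}g^{-j}(\xi)$, and define $\zeta^l$ and $\eta^l$ in the same way, the latter using $f$.

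Each atom of $\xi^{n_k}$ contains at most one point of $E_k$, so $H_{\sigma_k}(\xi^{n_k})=\log\# E_k$. Fix $l\ge1$ and $r\in\{0,\ldots,l-1\}$. Let $J_r$ be the set of $j\equiv r\pmod l$ with $0\le j\le n_k-l$. The blocks $\{j,\ldots,j+l-1\}$, $j\in J_r$, cover all but at most $2l$ elements of $\{0,\ldots,n_k-1\}$. Hence
$$\log\# E_k\le\sum_{j\in J_r}H_{g^j_*\sigma_k}(\xi^l)+2l\log\#\xi.$$
The measure $g^j_*\sigma_k$ is carried by a single fiber, and so by a single atom of $\zeta^l=\pi^{-1}(\eta^l)$. Conditioning on $\zeta^l$ therefore does not change the terms of the sum. Add the inequalities for $r=0,\ldots,l-1$, divide by $ln_k$, and use the concavity of $\sigma\mapsto H_\sigma(\xi^l\,|\,\zeta^l)$. This gives
$$\beta\le\frac1lH_{\mu_k}(\xi^l\,|\,\zeta^l)+\frac{2l\log\#\xi}{n_k}.$$
The atoms of $\xi^l$ and $\zeta^l$ have $\mu$-null boundaries, so we may let $k\to\infty$ to obtain
$$\beta\le\frac1lH_\mu(\xi^l\vee\zeta^l)-\frac1lH_\nu(\eta^l).$$
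Letting $l\to\infty$ yields $\beta\le h_\mu(g)-h_\nu(f,\eta)$. Finally, $h_\nu(f,\eta)\to h_\nu(f)$ as the diameter of $\eta$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $0<\beta<h(y)$. There are $\delta>0$, $n_k\to\infty$ and sets $E_k\subset\pi^{-1}(y)$ as in Lemma \ref{empirical}. After passing to a subsequence, $\mu_k\to\mu$ with $\Delta(\mu)\ge\beta$. Proposition \ref{trap} gives a periodic point $p$ with $\mu(U_p)>0$. Since $U_p$ is open and $\pi(U_p)\subset T_p$,
$$0<\liminf_{k\to\infty}\mu_k(U_p)\le\liminf_{k\to\infty}\frac1{n_k}\#\{0\le j<n_k:f^j(y)\in T_p\}.$$
By Lemma \ref{visits}, the forward orbit of $y$ converges to the orbit $O$ of $p$. In particular $O$ does not depend on $\beta$.

The measure $\pi_*\mu$ is a limit of averages along the forward orbit of $y$, so it is carried by $O$. Thus $\mu$ is carried by $\pi^{-1}(O)$, and the variational principle gives $\beta\le h_\mu(g)\le h(O)$. Now let $\beta$ increase to $h(y)$.
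\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $O_1,O_2,\ldots$ are distinct periodic orbits with $h(O_k)\ge c$. Choose $\delta>0$ with $h^*(g,\delta)<c$, and then $\beta$ with $0<\beta<c-h^*(g,\delta)$. By \cite[Theorem 2.4]{Bo}, every compact $g$-invariant set $K$ satisfies
$$\htop(g|_K)\le\limsup_{n\to\infty}\frac1n\log s(n,\delta,K)+h^*(g,\delta).$$
Apply this to $K=\pi^{-1}(O_k)$, which is a finite union of fibers. One of those fibers contains an $(n_k,\delta)$-separated set $E_k$ with $n_k\ge k$ and $\# E_k\ge e^{\beta n_k}$.

The corresponding measure $\mu_k$ of Lemma \ref{empirical} is carried by $\pi^{-1}(O_k)$. By that lemma and Proposition \ref{trap}, some accumulation point of $(\mu_k)$ gives positive measure to some $U_p$. So $\mu_k(U_p)>0$ for infinitely many $k$. For each such $k$ the periodic orbit $O_k$ meets $T_p$, and by Lemma \ref{visits} it is the orbit of $p$. This contradicts the distinctness of the $O_k$.
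\end{proof}

\begin{proof}[Proof of Corollary \ref{transitive}]
Let $x$ have a dense forward orbit under $g$. Then $\pi(x)$ has a dense forward orbit under $f$, which cannot converge to a periodic orbit. If some $U_p$ were nonempty, the forward orbit of $x$ would enter it infinitely often, contradicting Lemma \ref{visits}. So every $U_p$ is empty, and $\Delta$ vanishes identically by Proposition \ref{trap}. Lemma \ref{empirical} then shows that $h(y)=0$ for all $y$.
\end{proof}

\section{Connections with other quotients of surface diffeomorphisms}\label{final}

Trapping a fiber between invariant manifolds is an established technique. Katok and F.~Rodriguez Hertz (\cite{KRH}) used it for higher rank actions with Cartan homotopy data, and \cite{C1} uses it for the lift of the measure of maximal entropy. Quadrilaterals with stable and unstable sides are also central in \cite{BCS}. In \cite{C1} the semiconjugacy is first shown to be monotone along invariant manifolds, using the fact that the measure under study loses no entropy. Theorem \ref{general} takes no information about entropy as input: Lemma \ref{atom} is what keeps the fiber from crossing the rectangle. This is why it applies to measures whose image has zero entropy.

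The closest earlier work on general monotone factors that we know is that of de Carvalho and Paternain (\cite{dCP}). They use Pesin theory to study the particular quotient of a $C^{1+\alpha}$ surface diffeomorphism obtained by collapsing continua that carry no entropy. Crovisier and Pujals (\cite{CP}) construct an entropy-preserving factor of a strongly dissipative diffeomorphism of the disk onto a map of a tree. Their factor collapses stable arcs and is not invertible, whereas invertibility is used in the last step of the proof of Theorem \ref{general}.

For a diffeomorphism isotopic to $f$ with $\htop(g)>\htop(f)$, one can still identify points whose lifted orbits stay a bounded distance apart. The resulting factor is modeled in Fathi's product of trees (\cite{Fa}; see \cite{C1} and \cite{C2}). Its fibers need not be connected, but Theorem \ref{general} does not ask that they be. So an ergodic hyperbolic measure of any $C^{1+\alpha}$ diffeomorphism in the isotopy class either is carried by finitely many global shadowing classes, or has the property that almost every point is a connected component of its own class.

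Some smoothness is needed for results of this kind about general factors. Rees (\cite{Re}) constructed a minimal homeomorphism of $\T^2$ that has positive entropy and is a monotone extension of an irrational translation. Our arguments depend on Pesin's theorem and leave the following open.

\begin{question}
Do Theorems \ref{formula} and \ref{pointwise} hold when $g$ is only a $C^1$ diffeomorphism?
\end{question}

\begin{thebibliography}{KRH}

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Encyclopedia Math. Appl. 115, Cambridge University Press, 2007.

\bibitem[Bo]{Bo} R. Bowen, Entropy-expansive maps, \emph{Trans. Amer. Math. Soc.} 164 (1972), 323--331.

\bibitem[Bu]{Bu} J. Buzzi, Intrinsic ergodicity of smooth interval maps, \emph{Israel J. Math.} 100 (1997), 125--161.

\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier and O. Sarig, Measures of maximal entropy for surface diffeomorphisms, \emph{Ann. of Math.} 195 (2022), 421--508.

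\bibitem[C1]{C1} P. D. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures, Entropy and semiconjugacy on surfaces, arXiv:2609.03390.

\bibitem[C2]{C2} P. D. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures, Entropy and periodic points in pseudo-Anosov isotopy classes, arXiv:2610.26230.

\bibitem[dCP]{dCP} A. de Carvalho and M. Paternain, Monotone quotients of surface diffeomorphisms, \emph{Math. Res. Lett.} 10 (2003), 603--619.

\bibitem[CP]{CP} S. Crovisier and E. Pujals, Strongly dissipative surface diffeomorphisms, \emph{Comment. Math. Helv.} 93 (2018), 377--400.

\bibitem[Fa]{Fa} A. Fathi, Homotopical stability of pseudo-Anosov diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 287--294.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Fr]{Fr} J. Franks, Anosov diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

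\bibitem[H1]{H1} M. Handel, Global shadowing of pseudo-Anosov homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 373--377.

\bibitem[H2]{H2} M. Handel, Entropy and semi-conjugacy in dimension two, \emph{Ergodic Theory Dynam. Systems} 8 (1988), 585--596.

\bibitem[KRH]{KRH} A. Katok and F. Rodriguez Hertz, Uniqueness of large invariant measures for $\Z^k$ actions with Cartan homotopy data, \emph{J. Mod. Dyn.} 1 (2007), 287--300.

\bibitem[LW]{LW} F. Ledrappier and P. Walters, A relativised variational principle for continuous transformations, \emph{J. London Math. Soc.} (2) 16 (1977), 568--576.

\bibitem[Mi]{Mi} M. Misiurewicz, A short proof of the variational principle for a $\Z^N_+$ action on a compact space, \emph{Ast\'erisque} 40 (1976), 147--157.

\bibitem[Na]{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem[Pe]{Pe} Ya. B. Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents, \emph{Math. USSR-Izv.} 10 (1976), 1261--1305.

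\bibitem[Re]{Re} M. Rees, A minimal positive entropy homeomorphism of the 2-torus, \emph{J. London Math. Soc.} (2) 23 (1981), 537--550.

\bibitem[Ru]{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem[Sm]{Sm} S. Smale, Differentiable dynamical systems, \emph{Bull. Amer. Math. Soc.} 73 (1967), 747--817.

\bibitem[Wa]{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
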